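\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coker}{Coker}

\title{A short proof that the spectral map of biperiodic planar networks is birational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Laplacian of a resistor network on a torus has a spectrum, which consists of a curve with an involution, a divisor on the curve and a labeling of its points at infinity. George proved that the map from minimal networks to their spectra is birational, using dimer covers, Harnack curves, Prym theta functions and Fay's quadrisecant identity. We give a short proof that uses none of these. The Riemann--Roch and residue theorems produce a network with a given spectrum, and Pick's formula shows that the generic network arises in this way.
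\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a graph on the torus $\T=\R^2/\Z^2$ whose faces are discs, and let $\tilde G$ be its lift to the plane. A \emph{biperiodic planar network} is obtained by choosing conductances $c:E(G)\to\C^*$, up to a common factor. The networks on $G$ form an algebraic torus $\mathcal R_G$ of dimension $|E(G)|-1$.

A \emph{zig-zag path} takes the sharpest left turn and the sharpest right turn in alternation. The graph is \emph{minimal} (\cite{CdV94}, \cite{CIM98}) if in $\tilde G$ no zig-zag path crosses itself and no two cross more than once. The homology classes of the oriented zig-zag paths are then the primitive edge vectors of a convex lattice polygon $N=-N$, the \emph{Newton polygon}. We write $g+1$ for the number of its interior lattice points. Goncharov and Kenyon (\cite{GK13}) glued the tori $\mathcal R_G$ along the birational maps given by $Y-\Delta$ moves. The result is the resistor network cluster variety $\mathcal R^0_N$, in which each chart $\mathcal R_G$ is dense.

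The Laplacian of a network is a matrix $\Delta(z,w)$ of Laurent polynomials. Its \emph{spectrum} is a triple $(C,S,\nu)$. Here $C$ is the curve $\det\Delta=0$, $S$ is the divisor of zeros of the section of $\Coker\Delta$ given by a chosen vertex $v_0$, and $\nu$ labels the points at infinity of $C$ by zig-zag paths. Let $\mathcal S'_N$ be the space of triples in which
\begin{enumerate}
\item $C$ has Newton polygon $N$, is invariant under $\sigma(z,w)=(z^{-1},w^{-1})$, and has a node at $(1,1)$;
\item $S$ has degree $g$ and, on the normalization $\hat C$, satisfies
\begin{equation}\label{prym}
S+\sigma(S)-q_1-q_2\equiv K_{\hat C},
\end{equation}
where $q_1,q_2$ lie over the node and $\equiv$ is linear equivalence.
\end{enumerate}
Precise definitions are in Section \ref{sec:data}. We give a new proof of the main theorem of \cite{Geo19}.

\begin{theorem}[George]\label{main}
For every minimal graph $G$ with Newton polygon $N$ and every vertex $v_0$, the spectral map $\kappa_{G,v_0}:\mathcal R_N^0\dashrightarrow\mathcal S_N'$ is birational.
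\end{theorem}

The corresponding map for dimers was introduced by Kenyon and Okounkov (\cite{KO06}). Fock (\cite{Fock15}) inverted it with theta functions, and George, Goncharov and Kenyon (\cite{GGK22}) inverted it with rational functions, using line bundles on toric stacks. For networks, the only earlier proof known to us is the one in \cite{Geo19}, which has two halves. The first determines the spectrum and the cokernel of a generic network. It uses Temperley's bijection, the classification of dimer covers on the boundary of $N$, the expansion of $\det\Delta$ in spanning forests, and the theorem that positive networks have Harnack curves. The second writes the conductances in Prym theta functions and verifies the formula by Fay's quadrisecant identity.

Our proof omits the first half. We never compute the spectrum of an arbitrary network. Instead we construct, for a generic triple, one network having that triple as its spectrum. This gives an injective map from an open subset of $\mathcal S_N'$ to $\mathcal R_G$. The two spaces have the same dimension by Pick's formula, and the theorem follows.

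The second half is replaced by linear algebra. To each vertex and face $x$ of $\tilde G$ we attach a rational function $\psi_x$ on $\hat C$ with prescribed poles. For an edge $uv$ between faces $f$ and $f'$, the differences $\psi_f-\psi_{f'}$ and $\psi_v-\psi_u$ lie in the same one-dimensional space. Their ratio is the conductance.

This way of solving the discrete Cauchy--Riemann equation is due to Doliwa, Grinevich, Nieszporski and Santini (\cite{DGNS07}, see also \cite{Dol07}), after Veselov and Novikov (\cite{VN84}) in the continuous case. Vasilevskiy (\cite{Vas14}) used it on quad-graphs. Lemmas \ref{sign} and \ref{cr} are this construction, and we include their proofs. The divisors $d(x)$ that prescribe the poles are Fock's discrete Abel map, as in \cite{Geo19}, and injectivity is combined with a count of dimensions already in \cite{KO06}. What we add is that these ideas prove Theorem \ref{main} once two elementary facts are checked: $\det\Delta$ is a non-zero polynomial supported in $N$ (Lemma \ref{det}), and the $\psi_v$ generate $\mathcal O(S)$ (Lemma \ref{gen}).

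Only textbook results are quoted. Those that go beyond Bertini's theorem and the basic theory of curves and their Jacobians are stated in the Appendix. We do not revisit the other results of \cite{Geo19}, such as the linearization of cluster modular transformations.

\section{Resistor networks}

\subsection{Zig-zag paths and the Newton polygon}

From now on $G$ is minimal. Draw each zig-zag path as a curve through the midpoints of its edges. These curves have one crossing on each edge. They cut the torus, or the plane, into \emph{cells}, one for each vertex and one for each face. An \emph{arc} is the piece of a path between consecutive crossings. It separates a vertex from a face, and we call these two cells \emph{adjacent}.

Let $\mathcal Z=\{\alpha_1,\bar\alpha_1,\dots,\alpha_n,\bar\alpha_n\}$ be the set of oriented zig-zag paths on $\T$, where the bar reverses orientation. Write $[\alpha]\in\Z^2$ for the homology class of $\alpha$ and $m\wedge m'=\det(m,m')$ for the intersection pairing.

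\begin{lemma}\label{zz}
Each zig-zag path is a simple closed curve with primitive homology class. Paths $\alpha$ and $\beta$ cross $|[\alpha]\wedge[\beta]|$ times, always with the sign of $[\alpha]\wedge[\beta]$.
\end{lemma}

\begin{proof}
A closed lift would be crossed twice by another lift, so $[\alpha]\ne0$. Two lifts with parallel classes have a common period. If they met once they would meet infinitely often, so they are disjoint. In particular $\alpha$ is simple, and hence $[\alpha]$ is primitive. Two lifts with non-parallel classes cross exactly once. Each stays near a straight line, so the sign of the crossing is that of $[\alpha]\wedge[\beta]$.
\end{proof}

The Newton polygon is the Minkowski sum $N=\sum_{i=1}^n[-\frac12,\frac12]\,[\alpha_i]$. Its vertices are integral, because the $\alpha_i$ together bound the union of the vertex cells and so $\sum_i[\alpha_i]\in2\Z^2$. It has $2n$ boundary lattice points. Its area is $\sum_{i<j}|[\alpha_i]\wedge[\alpha_j]|$, which is the number of crossings. Pick's formula therefore reads $|E(G)|=(g+1)+n-1$, that is,
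\begin{equation}\label{dimR}
\dim\mathcal R_G=g+n-1.
\end{equation}
The path $\alpha$ consists of $\ell_\alpha=\sum_i|[\alpha]\wedge[\alpha_i]|$ arcs, and so
\begin{equation}\label{ineq}
N=\{m\in\R^2:\ [\alpha]\wedge m\le\ell_\alpha/2\ \text{ for all }\alpha\in\mathcal Z\}.
\end{equation}

\subsection{The Laplacian}

Put $\chi^m=z^iw^j$ for $m=(i,j)$. The finitely supported functions on the vertices of $\tilde G$ form a free $\C[z^{\pm1},w^{\pm1}]$-module of rank $|V(G)|$, with $\chi^m\delta_v=\delta_{v+m}$. The Laplacian is the endomorphism
\[
\Delta\delta_u=\sum_{e=uv}c(e)(\delta_u-\delta_v).
\]
A function $\phi$ on the cells of the plane satisfies the \emph{discrete Cauchy--Riemann equation} if
\begin{equation}\label{CR}
\phi_f-\phi_{f'}=c(e)(\phi_v-\phi_u)
\end{equation}
for every edge $e$ from $u$ to $v$ with the face $f$ on its left and $f'$ on its right. Summing around $u$ shows that $\phi$ is then \emph{harmonic} on vertices: $\sum_{e=uv}c(e)(\phi_u-\phi_v)=0$. Conversely, the plane is simply connected, so every harmonic function on the vertices extends to a solution of \eqref{CR}.

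The next lemma also follows from the theory of dimers (\cite{GK13}). We prove it directly. The last step is the usual proof that a pseudoline arrangement can be swept (\cite{FW01}).

\begin{lemma}\label{det}
For every $c\in\mathcal R_G$, the polynomial $\det\Delta$ is non-zero and its exponents lie in $N$.
\end{lemma}

\begin{proof}
Each term of the determinant is a multiple of $\chi^m$, where $m$ is the class of a union of vertex-disjoint oriented cycles in $G$. An edge that crosses $\alpha$ from right to left starts at a vertex whose cell borders $\alpha$ on the right. Vertices and faces alternate along that side, so there are at most $\ell_\alpha/2$ such vertices. Hence $[\alpha]\wedge m\le\ell_\alpha/2$, and $m\in N$ by \eqref{ineq}.

Suppose $\det\Delta=0$. Then there is a finitely supported harmonic function $\phi\ne0$. Its extension to faces is constant far away, and we take this constant to be $0$. Orient the zig-zag paths so that their classes lie in an open half-plane. Let $X$ be the finite, non-empty set of corners of cells on which $\phi\neq0$. At a crossing in $X$, equation \eqref{CR} forces $\phi\ne0$ on at least two of the four cells. One of these borders an outgoing arc, and that arc ends in $X$. So the arcs in the plane contain a directed cycle.

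Take a simple directed cycle that encloses as few cells as possible. No path runs through its interior, since such a chord and a part of the cycle would form a smaller directed cycle. So the cycle bounds a single cell, and turns the same way at every corner. If it follows the paths $\beta_1,\dots,\beta_k,\beta_{k+1}=\beta_1$ in turn, then by Lemma \ref{zz} the numbers $[\beta_i]\wedge[\beta_{i+1}]$ are all positive or all negative. This is impossible for vectors in a half-plane.
\end{proof}

\section{Spectral data}\label{sec:data}

\subsection{Curves}

The equation of a $\sigma$-invariant curve with Newton polygon $N$ is even or odd under $\sigma$, and a node at $(1,1)$ forces it to be even. So the curves of interest belong to the linear system $W$, on the toric surface of $N$, spanned by
\[
\chi^m+\chi^{-m}-2=\chi^{-m}(\chi^m-1)^2,\qquad 0\ne m\in N\cap\Z^2.
\]
There are $g+2n$ such $m$, so $\dim W=g/2+n-1$.

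\begin{lemma}\label{curve}
Every curve $C$ in a dense open subset $W^\circ\subset W$ has the following properties. It is irreducible, has $2n$ distinct points at infinity, and is smooth except for a node at $(1,1)$. Its normalization $\hat C$ has genus $g$, the fixed points of $\sigma$ on $\hat C$ are $q_1$ and $q_2$, and $C'=\hat C/\sigma$ has genus $g/2$.
\end{lemma}

\begin{proof}
The lattice points of a lattice polygon generate $\Z^2$, so $(1,1)$ is the only base point of $W$ in $(\C^*)^2$. A generic $C$ therefore misses the other three points $(\pm1,\pm1)$, and by Bertini's theorem it is smooth in $(\C^*)^2\setminus\{(1,1)\}$. In logarithmic coordinates $t$ at $(1,1)$, its equation begins with $\sum_m a_m\langle m,t\rangle^2$. This form is non-degenerate for positive $a_m$, hence for generic $a_m$, so $(1,1)$ is a node. The coefficients along any one side of $N$ are arbitrary. By Theorem \ref{toric}, a generic $C$ thus has $2n$ distinct smooth points at infinity.

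The involution exchanges opposite sides of $N$, so it fixes no point at infinity. Its differential at the node is $-1$, so it preserves both branches. Its fixed points on $\hat C$ are therefore $q_1$ and $q_2$. Since $C$ is connected, if it were reducible then $\hat C$ would have two components with one fixed point each. But by the Riemann--Hurwitz formula an involution has an even number of fixed points. So $C$ is irreducible, with arithmetic genus $g+1$ and one node. Thus $\hat C$ has genus $g$, and Riemann--Hurwitz gives the genus of $C'$.
\end{proof}

For $C\in W^\circ$, let $C_\infty$ be the set of points at infinity, and put
\[
T=C_\infty\cup\{q_1,q_2\},\qquad C^\circ=\hat C\setminus T.
\]
A \emph{parameterization} is a bijection $\nu:\mathcal Z\to C_\infty$ such that $\nu(\bar\alpha)=\sigma(\nu(\alpha))$ and $\nu(\alpha)$ belongs to the side of $N$ with counterclockwise direction $[\alpha]$. By Theorem \ref{toric},
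\begin{equation}\label{ord}
\ord_{\nu(\alpha)}\chi^m=[\alpha]\wedge m.
\end{equation}

\subsection{Divisors}

For a divisor $D$ on $\hat C$, let $L(D)$ be the space of rational functions $h$ with $\dv h+D\ge0$. Let $\Pr(C)\subset\Pic^g(\hat C)$ be the set of classes that satisfy \eqref{prym}.

\begin{lemma}\label{generic}
$\Pr(C)$ is a fiber of the norm map $\Pic^g(\hat C)\to\Pic^g(C')$, and has pure dimension $g/2$. For each $p\in\hat C$, a generic $[S]\in\Pr(C)$ has $L(S-p)=0$.
\end{lemma}

\begin{proof}
Let $\pi:\hat C\to C'$ be the quotient map and $\Lambda=K_{C'}+\pi(q_1)+\pi(q_2)$. Since $K_{\hat C}\equiv\pi^*K_{C'}+q_1+q_2$, condition \eqref{prym} says that $\pi^*(\pi_*S-\Lambda)=\dv h$ for some $h$. Then $\sigma^*h=\pm h$, and the sign is $+$ because $h$ has even order at $q_1$. So $h$ descends to $C'$, and \eqref{prym} is equivalent to $\pi_*S\equiv\Lambda$. Up to translation, the norm map $\pi_*$ is a surjective homomorphism of Jacobians, so its fibers have pure dimension $g-g/2$.

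The degree of $\Lambda$ is twice the genus of $C'$. Hence $|\Lambda|$ has dimension $g/2$ and no base points. If $L(S-p)\ne0$, then $S$ is equivalent to an effective divisor $D$ containing $p$, and $\pi_*D$ lies in the hyperplane of $|\Lambda|$ defined by $\pi(p)$. As $\pi_*D$ determines $D$ up to finitely many choices, these classes form a set of dimension less than $g/2$.
\end{proof}

We define $\mathcal S_N'$ to be the variety of triples $(C,[S],\nu)$ with $C\in W^\circ$, $[S]\in\Pr(C)$ and $\nu$ a parameterization. The pairs $(C,\nu)$ form a finite unramified cover of $W^\circ$, and the norm map is a submersion. So $\mathcal S'_N$ is smooth, of pure dimension
\begin{equation}\label{dimS}
\dim\mathcal S_N'=(g/2+n-1)+g/2=g+n-1.
\end{equation}

\begin{remark}
By Riemann--Roch and Lemma \ref{generic}, a generic class in $\Pr(C)$ contains exactly one effective divisor. Birationally, then, $\mathcal S_N'$ is the space of triples $(C,S,\nu)$ with $S$ effective and $\dim L(S)=1$. This condition and the symmetry of $\nu$ are not listed in the definition in \cite{Geo19}, but both are used in its Section 5.1, and the theorem has to be read with them. For instance, if $g=2$ then every divisor in the pencil $|K_{\hat C}|$ satisfies \eqref{prym}. Counting these divisors separately would add a second component to $\mathcal S'_N$.
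\end{remark}

\subsection{The spectral map}

Fix a lift of $v_0$ to $\tilde G$. For $\alpha\in\mathcal Z$, list the cells along the right side of one period of a lift of $\alpha$ as
\begin{equation}\label{side}
v_1,\ f_1,\ v_2,\ \dots,\ v_k,\ f_k,\ v_{k+1}=v_1+[\alpha].
\end{equation}
Let $e_i$ be the crossing between $v_i$ and $f_i$, and $e_i'$ the crossing between $f_i$ and $v_{i+1}$. The (signed) \emph{monodromy} of $c$ around $\alpha$ is $\mu_\alpha(c)=\prod_{i=1}^k\bigl(-c(e_i)/c(e_i')\bigr)$.

The network $c$ has \emph{spectrum} $\kappa_{G,v_0}(c)=(C,S,\nu)$ if
\begin{enumerate}
\item[(i)] $\det\Delta$ is an equation of $C$;
\item[(ii)] $S$ is the divisor of zeros of the section $\delta_{v_0}$ of $\Coker\Delta$ on $C^\circ$;
\item[(iii)] $\chi^{[\alpha]}(\nu(\alpha))=\mu_\alpha(c)$ for all $\alpha\in\mathcal Z$.
\end{enumerate}
These conditions determine the triple from $c$. In (ii), $\Coker\Delta$ is a line bundle on $C^\circ$, because the differential of $\det\Delta$ vanishes wherever $\Delta$ has corank at least two. Nothing is lost by leaving out the node: the functional $\delta_v\mapsto1$ on $\Coker\Delta(1,1)$ shows that $\delta_{v_0}$ does not vanish there.

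\subsection{Discrete Abel map}

Given $(C,\nu)$, assign a divisor $d(x)$ to each cell $x$ of the plane as follows. Set $d(v_0)=0$, and add $\nu(\alpha)-\nu(\bar\alpha)$ on crossing a lift of $\alpha$ from its left to its right. This is well defined because each lift separates the plane. By the symmetry of $\nu$ and by \eqref{ord},
\begin{equation}\label{abel}
\sigma(d(x))=-d(x),\qquad d(x+m)=d(x)-\dv\chi^m.
\end{equation}
Thus translation by $d(x)$ preserves $\Pr(C)$, and the $d(x)$ fall into finitely many classes. Let $\mathcal U\subset\mathcal S_N'$ be the set where
\begin{equation}\label{good}
L(S+d(x)-p)=0\quad\text{for all cells $x$ and all }p\in T.
\end{equation}
It is open by Theorem \ref{grauert} and dense by Lemma \ref{generic}.

\section{Inverse spectral map}

Fix a point of $\mathcal U$. By Riemann--Roch and \eqref{good}, the class of $S+d(x)$ contains exactly one effective divisor $S_x$, and $S_x$ is disjoint from $T$. We take $S=S_{v_0}$. Let $\psi_x$ be the rational function on $\hat C$ with
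\begin{equation}\label{psi}
\dv\psi_x=S_x-S-d(x),\qquad\psi_x(q_1)=1.
\end{equation}
It spans $L(S+d(x))$, and its divisor on $C_\infty$ is exactly $-d(x)$. By uniqueness and \eqref{abel},
\begin{equation}\label{bloch}
\psi_{v_0}=1,\qquad\psi_{x+m}=\chi^m\psi_x.
\end{equation}

\begin{lemma}\label{sign}
$\psi_x(q_2)=1$ if $x$ is a vertex, and $\psi_x(q_2)=-1$ if $x$ is a face.
\end{lemma}

\begin{proof}
By \eqref{prym} there is a $1$-form $\omega$ with divisor $S+\sigma(S)-q_1-q_2$. Scale it so that its residues at $q_1,q_2$ are $1,-1$. For cells $x$ and $y$, the form $\psi_x\,(\sigma^*\psi_y)\,\omega$ has divisor
\[
S_x+\sigma(S_y)+d(y)-d(x)-q_1-q_2,
\]
and its residues at $q_1$ and $q_2$ add up to $1-\psi_x(q_2)\psi_y(q_2)$. If $x=y$ it has no other pole, so $\psi_x(q_2)=\pm1$. If $x$ and $y$ are adjacent it has exactly one other pole, which is simple, so $\psi_x(q_2)\psi_y(q_2)\ne1$. Hence the signs alternate, starting from $\psi_{v_0}=1$.
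\end{proof}

\begin{lemma}\label{cr}
For every edge $e$, with $u,v,f,f'$ as in \eqref{CR}, the ratio
\begin{equation}\label{inverse}
c(e):=\frac{\psi_f-\psi_{f'}}{\psi_v-\psi_u}
\end{equation}
is a non-zero constant.
\end{lemma}

\begin{proof}
Two different zig-zag paths cross at $e$. So there are four distinct points $a,\sigma(a),b,\sigma(b)$ of $C_\infty$ with
\[
d(f)-d(u)=d(v)-d(f')=a-\sigma(a),\qquad d(f')-d(u)=b-\sigma(b).
\]
The four functions have different divisors, so the numerator and denominator are non-zero. All four lie in $L(D)$, where $D=S+d(u)+a+b$. By \eqref{good}, $\dim L(D-q_1)\le2$. This space contains $\psi_u-\psi_f$, which takes the value $2$ at $q_2$. Hence $\dim L(D-q_1-q_2)\le1$. By Lemma \ref{sign}, the last space contains both the numerator and the denominator.
\end{proof}

The ratio \eqref{inverse} does not depend on the orientation of $e$, and it is periodic by \eqref{bloch}. So it defines a network on $G$, for which $\psi$ solves \eqref{CR}. Exchanging the names of $q_1$ and $q_2$ changes the sign of $\psi$ on faces and replaces $c$ by $-c$, which is the same network. By Theorem \ref{grauert} the $\psi_x$ depend algebraically on the spectral data. We have thus constructed a morphism
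\[
\rho:\mathcal U\to\mathcal R_G.
\]

\begin{lemma}\label{gen}
The functions $\psi_v$, for $v$ a vertex of $\tilde G$, generate the sheaf $\mathcal O(S)$ on $C^\circ$.
\end{lemma}

\begin{proof}
List all cells as $x_0=v_0,x_1,x_2,\dots$, each adjacent to an earlier one. Let $D_k$ be the coefficientwise maximum of $d(x_0),\dots,d(x_k)$. Either $D_k=D_{k-1}$, or $D_k=D_{k-1}+a$ for a single point $a\in C_\infty$. In the second case the order of $\psi_{x_k}$ at $a$ shows that it lies in $L(S+D_k)$ but not in $L(S+D_{k-1})$, a subspace of codimension at most one. By induction, $\psi_{x_0},\dots,\psi_{x_k}$ span $L(S+D_k)$. By \eqref{abel}, $\deg D_k\to\infty$, so $|S+D_k|$ eventually has no base points. Hence the $\psi_x$, for all cells $x$, generate $\mathcal O(S)$ on $C^\circ$.

The faces can be omitted. Indeed, by \eqref{CR}, $(\chi^m-1)\psi_f=\psi_{f+m}-\psi_f$ is a linear combination of the $\psi_v$, and at each point of $C^\circ$ one of $z-1$ and $w-1$ is non-zero.
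\end{proof}

\begin{proposition}\label{section}
The network $c=\rho(C,S,\nu)$ has spectrum $(C,S,\nu)$.
\end{proposition}

\begin{proof}
Since $\psi$ is harmonic and satisfies \eqref{bloch}, the assignment $\delta_v\mapsto\psi_v$ defines a map of sheaves
\begin{equation}\label{coker}
\Coker\Delta|_{C^\circ}\longrightarrow\mathcal O(S)|_{C^\circ}.
\end{equation}
It is surjective by Lemma \ref{gen}.

(i) It follows that $\det\Delta$ vanishes on $C^\circ$. So $\det\Delta=PQ$, where $P$ is the irreducible equation of $C$ and $Q$ is a Laurent polynomial. By Lemma \ref{det}, $Q\ne0$ and its Newton polygon $N_Q$ satisfies $N+N_Q\subseteq N$. Thus $Q$ is a constant.

(ii) Now \eqref{coker} is a surjection of line bundles, hence an isomorphism. It sends $\delta_{v_0}$ to the section $1$ of $\mathcal O(S)$, whose divisor of zeros is $S$.

(iii) Let $a=\nu(\alpha)$. The coefficient of $a$ in $d(x)$ is the same for all the cells \eqref{side} along the right side of a lift of $\alpha$, and is smaller by one for the cells along its left side. So the cells on the left do not contribute to the leading term of \eqref{CR} at $a$. At the crossings $e_i$ and $e_i'$ this leading term gives
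\[
\frac{\psi_{f_i}}{\psi_{v_i}}(a)=c(e_i),\qquad\frac{\psi_{f_i}}{\psi_{v_{i+1}}}(a)=-c(e_i').
\]
Therefore $\chi^{[\alpha]}(a)=\prod_i(\psi_{v_{i+1}}/\psi_{v_i})(a)=\mu_\alpha(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A network has at most one spectrum, so $\rho$ is injective by Proposition \ref{section}. By \eqref{dimR} and \eqref{dimS}, $\mathcal U$ and $\mathcal R_G$ are smooth of the same pure dimension. By Theorem \ref{zmt}, $\rho$ is an isomorphism of $\mathcal U$ onto a dense open subset of $\mathcal R_G$. By Proposition \ref{section} again, the spectral map is defined on this subset and equals $\rho^{-1}$. Since $\mathcal U$ is dense in $\mathcal S_N'$ and $\mathcal R_G$ is dense in $\mathcal R_N^0$, the spectral map is birational.
\end{proof}

\begin{example}
If $g=0$, choose a coordinate $t$ on $\hat C$ with $\sigma(t)=-t$, $q_1=\infty$ and $q_2=0$. In the notation of Lemma \ref{cr}, $\psi_f/\psi_u=\psi_v/\psi_{f'}=\frac{t+a}{t-a}$ and $\psi_{f'}/\psi_u=\frac{t+b}{t-b}$. Then \eqref{inverse} gives $c(e)=\frac{a-b}{a+b}=i\tan\theta$, where $a/b=\exp(2i\theta)$. Up to a common factor these are Kenyon's isoradial conductances (\cite{K02}).
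\end{example}

\section{Appendix}

We state three standard results in the form in which they were used.

\begin{theorem}[{\cite[Chapters 4, 6 and 10]{CLS11}, \cite[III.7.9]{Har77}}]\label{toric}
Let $P$ be a Laurent polynomial with two-dimensional Newton polygon $N$, and let $C$ be the curve it defines in the toric surface of $N$. Then $C$ is connected, and its arithmetic genus is the number of interior lattice points of $N$. The terms of $P$ on a side of $N$ with counterclockwise primitive vector $\xi$ form, up to a monomial factor, a polynomial in $\chi^\xi$. The points at infinity of $C$ correspond to the non-zero roots of these polynomials. At the point $a$ given by a simple root, $C$ is smooth and $\ord_a\chi^m=\xi\wedge m$.
\end{theorem}

\begin{theorem}[{Semicontinuity and Grauert's theorem, \cite[III.12.8, III.12.9]{Har77}}]\label{grauert}
Let $\mathcal L$ be a line bundle on a smooth projective family of curves $(X_b)$ over a smooth variety $B$. Then $\dim H^0(X_b,\mathcal L)$ is upper semicontinuous in $b$. If it is constant, the spaces $H^0(X_b,\mathcal L)$ form an algebraic vector bundle on $B$.
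\end{theorem}

\begin{theorem}[{Zariski's main theorem, \cite[III.9]{Mum99}}]\label{zmt}
An injective morphism between smooth complex varieties of the same pure dimension is an open immersion.
\end{theorem}

\end{document}
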